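\documentclass[a4paper,11pt]{amsart}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[margin=2.44cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sc}{\mathcal S}

\title{Hamilton cycles in hypergraphs without space barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the dense $k$-uniform hypergraphs without space barriers which contain a Hamilton $\ell$-cycle, whenever $k-\ell$ divides $k$. This includes tight cycles of every uniformity. The characterisation is exact, applies at every positive linear codegree, and can be tested in polynomial time. It implies that a constant amount of connectivity lowers the Dirac threshold for tight cycles from $n/2$ to $n/k$. That is, a $k$-uniform hypergraph of large order $n$ divisible by $k$ with minimum codegree at least $n/k+\gamma n$ has a tight Hamilton cycle unless it can be disconnected by deleting boundedly many vertices. For hypergraphs with no such cut, $n/k$ is also the point at which the decision problem changes from NP-hard to polynomial. Finally, if $k-\ell\geq2$ divides $k$, then the problem of deciding whether a hypergraph of relative minimum $d$-degree $1/2-\eps$ has a Hamilton $\ell$-cycle is polynomial for $d\geq\ell$ and NP-hard for $d<\ell$.
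\end{abstract}

\maketitle

\section{Introduction}

A dense hypergraph can fail to have a Hamilton cycle because it is poorly connected, because of a divisibility constraint, or because its edges use some of the vertices too heavily. An obstruction of the last type is called a \emph{space barrier}. In this paper we show that, in the absence of space barriers, a single condition captures the other obstructions exactly, and that this condition can be tested in polynomial time.

A \emph{$k$-graph} is a $k$-uniform hypergraph. Let $1\leq\ell<k$ and write $s:=k-\ell$. A \emph{Hamilton $\ell$-cycle} in a $k$-graph $H$ of order $n$, where $s\mid n$, is a cyclic ordering of $V(H)$ in which every $s$th interval of $k$ vertices is an edge. It is \emph{tight} if $s=1$. The \emph{minimum $d$-degree} $\delta_d(H)$ is the least number of edges containing a given set of $d$ vertices, and $\delta(H):=\delta_{k-1}(H)$ is the \emph{minimum codegree}. We write $\delta^+_d(H)$ for the same minimum taken only over $d$-sets which lie in some edge. We call $H$ \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive terms share $k-1$ vertices, and \emph{$L$-connected} if $H-X$ is tightly connected whenever $|X|\leq L$.

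\subsection{Previous work}

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that the \emph{Dirac threshold} for tight cycles, meaning the minimum codegree which forces a tight Hamilton cycle, is $n/2+o(n)$. The same value is correct for $\ell$-cycles whenever $s\mid k$. If $s\nmid k$, then the threshold is $n/(s\lceil k/s\rceil)+o(n)$ (see K\"uhn, Mycroft and Osthus~\cite{KMO}). For other degrees we refer to~\cite{HZ,LS22,LWZZ}.

Below the Dirac threshold, perfect matchings are well understood. Keevash and Mycroft~\cite{KM} identified space and divisibility as the only obstructions. Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han} then gave characterisations and polynomial-time algorithms down to codegree $n/k$, where space barriers appear.

Much less is known for cycles. The decision problem is NP-hard just below the Dirac threshold for graphs~\cite{DHK}, and just below $n/(s\lceil k/s\rceil)$ for all $k$ and $\ell$~\cite{KRS}. Garbe and Mycroft~\cite{GM} characterised the $4$-graphs with $\delta(H)\geq n/2-\eps n$ which have a Hamilton $2$-cycle, and so obtained a polynomial-time algorithm in that case. They also proved that the problem for tight cycles is NP-hard at codegree $n/2-O(1)$. They asked for which $k$ and $\ell$ the problem is tractable substantially below the Dirac threshold.

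The closest general results are the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS22,LS24}. These give a tight Hamilton cycle when connectivity, space and aperiodicity hold robustly, for instance in almost all small induced subgraphs. They do not apply when the answer depends on a few edges, as it does in~\cite{GM}. For dense regular graphs, K\"uhn, Lo, Osthus and Staden~\cite{KLOS} joined robust components by a few edges, and our proof shares this broad outline.

\subsection{New results}

Our main theorem is an analogue for cycles of the theorem of Keevash, Knox and Mycroft. It uses two terms which are defined in Section~\ref{sec:defs}. Informally, $H$ is \emph{$(\gamma,L)$-spacious} if no union of its components is close to a space barrier, even after deleting $L$ vertices. It is \emph{$L$-traversable} if, for any $L$ vertices and any modulus $q$, some closed walk behaves like a cycle near those vertices and visits every vertex $1\pmod q$ times. For fixed $L$ the second property can be tested in polynomial time (Proposition~\ref{prop:test}).

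\begin{thm}\label{thm:main}
Suppose that $s=k-\ell$ divides $k$ and that $\gamma>0$. There exists $L$ such that the following holds. Let $H$ be a $(\gamma,L)$-spacious $k$-graph on $n\geq L$ vertices with $\delta^+_\ell(H)\geq\gamma n^s$. Then $H$ has a Hamilton $\ell$-cycle if and only if $H$ is $L$-traversable.
\end{thm}

The hard instances for tight cycles in~\cite{GM} are not tightly connected. Our first application shows that small cuts account for the whole difference between the thresholds $n/2$ and $n/k$.

\begin{thm}\label{thm:tight}
For $k\geq3$ and $\gamma>0$ there exist $L$ and $n_0$ such that the following hold for $L$-connected $k$-graphs $H$ on $n\geq n_0$ vertices with $\delta(H)\geq n/k+\gamma n$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $k$ divides $n$, then $H$ has a tight Hamilton cycle.
\item For arbitrary $n$, we can decide in polynomial time whether $H$ has a tight Hamilton cycle.
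\end{enumerate}
More generally, it suffices that $\delta(H)\geq\gamma n$ and $\delta_d(H)\geq\big(1-(1-\frac1k)^{k-d}+\gamma\big)\binom n{k-d}$ for some $1\leq d<k$.
\end{thm}

The constants are best possible. Indeed, the $k$-sets which meet a fixed set of $n/k-1$ vertices form an $L$-connected $k$-graph with no tight Hamilton cycle. Moreover, the problem in~(ii) is NP-hard at codegree $n/k-\gamma n$ for every $L$ (Proposition~\ref{prop:hard}).

Our second application needs no connectivity assumption.

\begin{thm}\label{thm:alg}
Suppose that $s=k-\ell\geq2$ divides $k$. There exists $\eps>0$ such that the problem of deciding whether a $k$-graph $H$ with $\delta_d(H)\geq c\binom n{k-d}$ has a Hamilton $\ell$-cycle is
\begin{enumerate}[label=(\roman*),noitemsep]
\item solvable in polynomial time if $d\geq\ell$ and $c\geq\frac12-\eps$,
\item solvable in polynomial time if $d>\ell$ and $c>1-(1-\frac1s)^{k-d}$, and
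\item NP-hard if $d<\ell$ and $c<\frac12$.
\end{enumerate}
\end{thm}

Together with the results above, the case $d=k-1$ answers the question of Garbe and Mycroft. Unless $\mathrm P=\mathrm{NP}$, the codegree threshold for tractability is asymptotically smaller than the Dirac threshold precisely when $k-\ell\geq2$ divides $k$.

Our proofs use the absorbing method of~\cite{RRS}, in the lattice-based form of Han~\cite{Han}, and the notion of reachability of Lo and Markstr\"om~\cite{LM}. The main new step is Lemma~\ref{lem:potential}. It allows us to replace an arbitrarily long walk, which may repeat vertices and consist entirely of atypical edges, by boundedly many disjoint short paths with the same effect on connectivity and divisibility.

\subsection{Organisation of the paper}

Section~\ref{sec:char} contains the definitions and the algorithm, and deduces the applications. In Section~\ref{sec:proof} we reduce Theorem~\ref{thm:main} to two lemmas, which are proved in Sections~\ref{sec:skel} and~\ref{sec:abs}. In Section~\ref{sec:space} we show that our degree conditions exclude space barriers. The hardness results are in Section~\ref{sec:hard}, and Section~\ref{sec:conc} lists some open problems.

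\section{A characterisation of Hamiltonicity by closed walks}\label{sec:char}

\subsection{Notation}

Throughout, $k=ts$ and $\ell=k-s$, where $t\geq2$, and $V=V(H)$. We write $x\ll y$ when $x$ is sufficiently small in terms of $y$, and $x^+:=\max(x,0)$. A function on $V$ is extended to sets and tuples by summation.

A \emph{block} is an $s$-tuple of distinct vertices. In Sections~\ref{sec:char}--\ref{sec:space} edges are \emph{ordered}, except in the quantities $\delta_d$ and $\delta_d^+$. So each edge of $H$ is taken in all $k!$ orders, and each order is written as a sequence $(B_1,\dots,B_t)$ of blocks, with indices in $\Z_t$. The \emph{rotations} of this edge are the edges $(B_p,\dots,B_{p-1})$, and its \emph{states} are the $\ell$-tuples $(B_{p+1},\dots,B_{p-1})$, for $p\in\Z_t$.

A \emph{walk} is a sequence of blocks in which any $t$ consecutive blocks form an edge, and a \emph{closed walk} is a cyclic sequence with this property. A \emph{path} is a walk with no repeated vertex. Thus a Hamilton $\ell$-cycle is a closed walk which visits each vertex once.

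A \emph{component} of $H$ is a class of edges under the equivalence relation generated by rotating an edge and by replacing one of its blocks. Either operation can be performed by a walk. So two edges lie in the same component if and only if there is a walk from the first to the second. If $s=1$ and $H$ is tightly connected, then each component contains some ordering of every edge.

\subsection{Spacious and traversable hypergraphs}\label{sec:defs}

By linear programming duality, a $k$-graph has no perfect fractional matching if and only if some $w\colon V\to\R$ has $w(V)>0$ and $w(e)\leq0$ for all edges $e$. The next definition excludes such weightings robustly.

\begin{definition}
A set $F$ of edges on an $n$-set $V$ is \emph{$\gamma$-spacious} if every vertex lies in at least $\gamma n^{k-1}$ edges of $F$, and
\begin{equation}\label{eq:space}
\sum_{e\in F}w(e)^+\geq\gamma n^{k-1}\|w\|_1
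\end{equation}
for every $w\in\R^V$ with $w(V)\geq0$ which lies in the span of the indicator vectors of the edges of $F$. It is \emph{strongly $\gamma$-spacious} if~\eqref{eq:space} holds for all $w$ with $w(V)\geq0$. A $k$-graph $H$ is \emph{$(\gamma,L)$-spacious} if, whenever $|X|\leq L$, every non-empty union of components of $H-X$ is $\gamma$-spacious on $V\sm X$.
\end{definition}

Any superset of a strongly $\gamma$-spacious set is $\gamma$-spacious, since we may take $w$ to be the indicator of a vertex.

\begin{definition}
Let $X\subseteq V$. A position $i$ of a closed walk $(B_i)$ is \emph{near $X$} if some block at cyclic distance less than $t$ from position $i$ meets $X$. The walk is \emph{$X$-simple} if the blocks at positions near $X$ are pairwise disjoint. We say that $H$ is \emph{$L$-traversable} if for every $X$ with $|X|\leq L$ and every $q\geq2$ there is an $X$-simple closed walk which visits each vertex of $H$ exactly $1\pmod q$ times.
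\end{definition}

Suppose that $X\neq\emptyset$ and $n>2k|X|$. The \emph{runs} of such a walk are its maximal segments of positions near $X$. They are disjoint paths which cover $X$ and have at most $2k|X|$ vertices in total. The first and last $t-1$ blocks of a run avoid $X$ and form states of $H-X$, which we call its \emph{first} and \emph{last state}.

\begin{prop}\label{prop:test}
For fixed $k$, $\ell$ and $L$, we can decide in polynomial time whether a $k$-graph is $L$-traversable.
\end{prop}

\begin{proof}
We may assume that $n>2kL$, and we consider each non-empty $X$ in turn. Form a digraph on the states of $H-X$, with an arc from $(B_1,\dots,B_{t-1})$ to $(B_2,\dots,B_t)$ for each edge $(B_1,\dots,B_t)$ of $H-X$. Its weak components are strongly connected.

List all cyclic sequences of disjoint paths which cover $X$, have at most $2kL$ vertices in total, and begin and end with states of $H-X$, such that each path ends in the component in which the next begins. Joining the paths of such a sequence by walks in the digraph gives an $X$-simple closed walk. Conversely, every $X$-simple closed walk which visits all vertices arises in this way from its runs.

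Fix a sequence, join it up by shortest walks, and let $y\in\Z^V$ count the visits to each vertex. Let $\Lambda$ be the lattice generated by the visit vectors of closed walks in the components used. Any other way of joining the paths gives a vector in $y+\Lambda$. Conversely, each vector in $y+\Lambda$ is attained modulo $q$: insert $q$ copies of a closed walk through all states of each component used, and then insert further closed walks as required. So the sequence works for $q$ if and only if $\mathbf1-y\in\Lambda+q\Z^V$.

If some sequence works for each $q$, then one sequence works for infinitely many factorials, and so for all $q$. This happens if and only if $\mathbf1-y\in\Lambda$. Since $\Lambda$ is a linear image of the lattice of integer circulations on the components used, this is a system of linear equations over $\Z$ of polynomial size. Such systems can be solved in polynomial time~\cite{KB}.
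\end{proof}

\subsection{Deduction of the applications}

The following lemma is proved in Section~\ref{sec:space}.

\begin{lemma}\label{lem:deg}
Suppose that $1/n\ll\gamma'\ll\gamma,1/k$, and let $H$ be a $k$-graph of order $n$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\delta_d(H)\geq(1-(1-\frac1k)^{k-d}+\gamma)\binom n{k-d}$, then the set of all edges is strongly $\gamma'$-spacious.
\item If $d>\ell$ and $\delta_d(H)\geq(1-(1-\frac1s)^{k-d}+\gamma)\binom n{k-d}$, then every component is strongly $\gamma'$-spacious.
\item If $s\geq2$ and $\delta_\ell(H)\geq(\frac12-\gamma')\binom ns$, then every non-empty union of components is $\gamma'$-spacious.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i) and (ii)]
If $d\geq\ell$, then $\delta_\ell(H)\geq(c-o(1))\binom ns$ by averaging. Deleting boundedly many vertices changes the relative degrees by $o(1)$. So by Lemma~\ref{lem:deg}(c) or~(b) there is $\gamma'>0$ such that, for every $L$, all sufficiently large instances are $(\gamma',L)$-spacious. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:test}.
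\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $|X|\leq L$. Each component $C$ of $H-X$ contains an ordering of every edge of $H-X$. By Lemma~\ref{lem:deg}(a) it is therefore strongly $(\gamma'/k!)$-spacious, where $\gamma'$ does not depend on $L$. So we may take $L$ from Theorem~\ref{thm:main}, and~(ii) follows. For~(i) we must show that $H$ is $L$-traversable when $k\mid n$. Fix $X$, $C$ and $q$.

We first show that the lattice generated by the edges of $H-X$ contains every vector in $\Z^{V\sm X}$ whose sum is divisible by $k$. Colour each vertex by the image of its unit vector in the quotient by this lattice. Two edges sharing $k-1$ vertices have the same multiset of colours, so all edges do. Hence there are at most $k$ colours. As every $(k-1)$-set lies in an edge, some colour occurs at least $k-1$ times in this multiset. A second colour would occur once in the multiset and, by the codegree condition, on at least two vertices. Since $k\geq3$, these two vertices lie in a common edge, a contradiction. So there is only one colour, as required.

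Let $x\in X$. Every $(k-1)$-subset of $V\sm X$ has an ordering which is a state of $C$. So $C$ has $\Omega(n^k)$ edges $(\sigma,z)$ for which $(\sigma,x)$ is an edge of $H$. By Lemma~\ref{lem:box} below there are two disjoint such edges $(\sigma,z)$ and $(\sigma',z')$ for which $W_x:=\sigma x\sigma'z$ is a closed walk. We choose the walks $W_x$ to be disjoint.

Take a closed walk through all edges of $C$, repeated $q$ times. The vertices outside the walks $W_x$ avoid $X$, and their number is divisible by $k$. So their indicator vector is congruent modulo $q$ to a sum of edges of $C$. Insert each of these edges as a closed walk of length $k$, and then insert each $W_x$ at an occurrence of its state $\sigma$. The result is $X$-simple and visits each vertex $1\pmod q$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Standard tools}

An \emph{$M$-box} in $V^j$ is a product of $j$ disjoint $M$-sets. The first lemma is the supersaturated form of a theorem of Erd\H os.

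\begin{lemma}[\cite{Er,ErSi}]\label{lem:box}
If $1/n\ll c'\ll c,1/j,1/M$, then every subset of $V^j$ of size at least $cn^j$ contains at least $c'n^{jM}$ different $M$-boxes.
\end{lemma}

The next lemma is an application of dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:graph}
Suppose that $\beta\ll\eps\ll\rho$. Let $\Gamma$ be a graph on at most $N$ vertices in which any set of at least $\xi N$ vertices spans at least $\rho N^2$ edges. Then there are disjoint sets $K_1,\dots,K_m$ of size at least $\rho N/2$, covering all but at most $\xi N$ vertices, with the following property. Let $Q_i$ consist of $K_i$ and all vertices with at least $\eps N$ neighbours in $K_i$. Then any two vertices of $Q_i$, not necessarily distinct, are joined by at least $\beta N^j$ walks in $\Gamma[Q_i]$ with $j$ internal vertices, for some $j\in\{3,4,5\}$.
\end{lemma}

\begin{proof}
While at least $\xi N$ vertices are uncovered, choose a subgraph on uncovered vertices with minimum degree at least $\rho N$. Call an ordered pair \emph{bad} if it has fewer than $\rho^3N/16$ common neighbours in this subgraph. By averaging, some neighbourhood $A$ contains at most $\rho^2N^2/16\leq|A|^2/16$ bad pairs. Let $K_i$ consist of the vertices of $A$ with at most $|A|/4$ bad partners in $A$, so that $|K_i|\geq3|A|/4$.

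For $y,y'\in K_i$, at least $|A|/4$ vertices $x\in K_i$ are bad partners of neither. This gives at least $2^{-10}\rho^7N^3$ walks $yzxz'y'$ with $x\in K_i$, and at most $2\eps N^3$ of these have $z$ or $z'$ outside $Q_i$. An endvertex in $Q_i\sm K_i$ needs one further step.
\end{proof}

\begin{lemma}\label{lem:select}
Suppose that $1/n\ll\theta\ll c,1/C$. Consider at most $n^C$ families, each consisting of at least $cn^j$ tuples of $j$ distinct vertices for some $j\leq C$. Then there is a set of at most $\theta n$ disjoint tuples from these families which contains at least $\theta^2n$ members of each family.
\end{lemma}

\begin{proof}
Select each $j$-tuple of these families independently with probability $\theta n^{1-j}/2C$. By the inequalities of Chernoff and Markov, with positive probability we select at most $\theta n$ tuples, at least $c\theta n/4C$ from each family, and $O_C(\theta^2n)$ intersecting pairs. Delete all tuples in these pairs.
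\end{proof}

\begin{lemma}\label{lem:tile}
Suppose that $1/n\ll\rho,1/K,1/m,1/M,1/k$. Let an $m$-coloured set of edges on at most $n$ vertices have a perfect fractional matching with all weights at most $Kn^{1-k}$. Then all but at most $\rho n$ vertices can be covered by disjoint monochromatic $M$-boxes.
\end{lemma}

\begin{proof}
Choose $\eps\ll c\ll\rho,1/K,1/m,1/k$. Apply the weak regularity lemma~\cite{Chung} with parameter $\eps$ to all colours simultaneously, obtaining at least $1/\eps$ parts. In each colour, discard the edges whose $k$-tuple of parts has a repeated part, is irregular, or has density less than $c$. Multiply the other weights by $1-\rho/2$. The remaining total weight is within $3\rho n/4k$ of that of a perfect fractional matching.

For each colour and each $k$-tuple of parts, carrying weight $x$ in that colour say, greedily remove $\lfloor x/M\rfloor$ boxes. A proportion at least $\rho/2$ of each part is always unused, so regularity and Lemma~\ref{lem:box} provide the next box.
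\end{proof}

\subsection{Clusters}

A Hamilton $\ell$-cycle is $X$-simple for every $X$, which proves one implication of Theorem~\ref{thm:main}. Suppose that the other fails for some $\gamma$. Then there is a sequence of $k$-graphs $H$, with $L\to\infty$ and $n\to\infty$, which satisfy the hypotheses and are $L$-traversable but have no Hamilton $\ell$-cycle.

Until the end of Section~\ref{sec:abs}, asymptotic notation and the word `bounded' refer to this sequence. We pass to subsequences finitely many times without comment. In this way each density we consider converges, each integer we consider is bounded or tends to infinity, and each object with boundedly many possible values is constant. Fix constants
\[\xi\ll\theta\ll\beta\ll\eta\ll\gamma,1/k.\]
Two edges $e$ and $f$ are \emph{twins} if both $ef$ and $fe$ are paths. In particular, opposite corners of a $2$-box of edges are twins.

\begin{lemma}\label{lem:clusters}
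There are boundedly many sets $Q_1,\dots,Q_m$ of edges, called \emph{clusters}, with the following properties.
\begin{enumerate}[label=(Q\arabic*),noitemsep]
\item For all $e,f\in Q_i$ there are $j\in\{3,4,5\}$ and at least $\beta n^{jk}$ sequences $(e_1,\dots,e_j)$ of disjoint edges of $Q_i$ such that consecutive terms of $e,e_1,\dots,e_j,f$ are twins. We call these sequences \emph{connectors}.
\item Each vertex lies in at most $k\eta n^{k-1}$ edges which belong to no cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\beta\ll\eps\ll\rho\ll\eta$. By Lemma~\ref{lem:box} we may apply Lemma~\ref{lem:graph} to the graph of twins, with $N=n^k$ and with $\eta^2$ and $2\beta$ in place of $\xi$ and $\beta$. This gives sets $K_i\subseteq Q_i$ satisfying~(Q1), with $m\leq2/\rho$.

For~(Q2), fix a block $B$ and a position. Write $(\sigma,B)$ for the $k$-tuple obtained by inserting $B$ into an $\ell$-tuple $\sigma$ at that position. Let $\Sigma$ be the set of $\sigma$ for which $(\sigma,B)$ is an edge in no cluster. It suffices to show that $|\Sigma|<\eta n^\ell$.

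If not, there are at least $\eta\gamma n^k\geq2\eta^2n^k$ edges $(\sigma,B')$ with $\sigma\in\Sigma$, so some $K_i$ contains $\eta^2n^k/m$ of them. By Lemma~\ref{lem:box}, one of these edges $(\sigma,B')$ is opposite to at least $2\eps n^k$ others in $2$-boxes consisting of such edges. Each of these others which avoids $B$ is a twin of $(\sigma,B)$. So $(\sigma,B)\in Q_i$, a contradiction.
\end{proof}

By~(Q1), if $X$ is bounded, then the edges of $Q_i$ which avoid $X$ lie in a single component of $H-X$.

\subsection{Labels and bridges}

For $I\subseteq[m]$ let $T=T_I:=\bigcup_{i\in I}Q_i$, and call a vertex \emph{light} if it lies in fewer than $\gamma n^{k-1}/2$ edges of $T$. We carry out the following construction for each $I$ for which the number of light vertices is bounded.

Let $\alpha:=\gamma/(2\cdot k!)$. For vertices $u,v$ which are not light, write $u\sim v$ if there are at least $\alpha^2n^{k-1}/5$ sets $S$ such that both $S\cup\{u\}$ and $S\cup\{v\}$ have an ordering in $T$. By inclusion--exclusion, the graph defined by $\sim$ has no independent set of size $h_0:=\lceil2/\alpha\rceil$. So Lemma~\ref{lem:graph} applies, by Tur\'an's theorem, and gives boundedly many sets $Q_i'$ which cover all but $\xi n$ vertices of this graph.

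Repeatedly merge two of these sets if $\Omega(n^2)$ edges join them. Fewer than $h_0$ sets remain, as a random transversal is independent with high probability. Any two of them share $o(n)$ vertices, since a set of size $\Omega(n)$ spans $\Omega(n^2)$ edges. Let $V_0$ consist of the shared, uncovered and light vertices, and let $V_1,\dots,V_h$ be what is left of the merged sets.

The \emph{index vector} of $S\subseteq V\sm V_0$ is $(|S\cap V_1|,\dots,|S\cap V_h|)$. A vector is \emph{robust} if it is the index vector of $\Omega(n^k)$ edges of $T$. An edge is \emph{good} if it lies in $T$, avoids $V_0$ and has a robust index vector. Only $o(n^k)$ edges of $T$ avoid $V_0$ without being good, and we move to $V_0$ the $o(n)$ vertices which lie in more than $\xi n^{k-1}$ of them. Now $|V_0|\leq2\xi n$, and the following hold.
\begin{enumerate}[label=(L\arabic*),noitemsep]
\item At most $3k\xi n^k$ edges of $T$ are not good, and each vertex outside $V_0$ lies in at most $\eta n^{k-1}$ of them.
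\item Any two vertices in the same part $V_i$, $i\geq1$, are joined by $\Omega(n^j)$ walks under $\sim$ which avoid $V_0$ and have $j$ internal vertices, for some bounded $j$.
\end{enumerate}
By~(L1), each pair in~(Q1) with $i\in I$ has at least $\beta n^{jk}/2$ connectors consisting of good edges. From now on we use only these connectors.

Let $G$ be the quotient of $\Z^h$ by the lattice generated by the robust vectors. The \emph{label} $\lambda(v)\in G$ of a vertex $v\in V_i$, $i\geq1$, is the image of the $i$th unit vector. So good edges have label~$0$. Give light vertices the label~$0$. Any other $v\in V_0$ lies in at least $\gamma n^{k-1}/4$ edges of $T$ with no other vertex in $V_0$. Take the most frequent index vector of the other $k-1$ vertices of these edges, and let $\lambda(v)$ be minus its image in $G$. As $h<h_0$, we obtain the following.
\begin{enumerate}[label=(L\arabic*),noitemsep,start=3]
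\item Each $v\in V_0$ which is not light lies in at least $\eta n^{k-1}$ edges of $T$ which have label~$0$ and no other vertex in $V_0$.
\end{enumerate}

A \emph{bridge} is a path of at most $3t$ blocks whose first and last edges are good. It has \emph{kind} $(i,j,g)\in I\times I\times G$ if its first edge is in $Q_i$, its last edge is in $Q_j$ and its vertex set has label $g$. Only boundedly many kinds occur. For each kind choose a largest family of disjoint bridges. Let $X_I$ consist of the light vertices and the vertices of those families whose size is bounded. By maximality we have the following.
\begin{enumerate}[label=(L\arabic*),noitemsep,start=4]
\item If some bridge of a given kind avoids $X_I$, then there are unboundedly many disjoint bridges of that kind.
\end{enumerate}

\subsection{The two main lemmas}

Let $X$ be a bounded non-empty set containing every $X_I$. Since $L\to\infty$, there is an $X$-simple closed walk $W$ which visits each vertex $1\pmod{n!}$ times. Let $F$ be the union of the components of $H-X$ which contain the first and last states of its runs. Then $F$ is $\gamma$-spacious.

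Let $I$ be the set of $i$ such that the edges of $Q_i$ avoiding $X$ lie in $F$. By~(Q2), all vertices which are light for $I$ lie in $X$, so the construction above was carried out for this $I$. From now on $T$, $V_0$, $G$, $\lambda$, good edges and bridges refer to this $I$. Every edge of $T$ avoiding $X$ lies in $F$, and at most $2\eta n^k$ edges of $F$ are not good. We use~\eqref{eq:space} only through the next lemma.

\begin{lemma}\label{lem:frac}
\begin{enumerate}[label=(\alph*),noitemsep]
\item The label of every edge of $F$ has finite order in $G$.
\item If $U\subseteq V\sm(V_0\cup X)$ has $|U|\geq(1-\eta)n$ and $\lambda(U)=0$, then the good edges in $U$ have a perfect fractional matching with all weights at most $2n^{1-k}/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the space of $z\in\R^{V\sm X}$ with $z(e)=0$ for all $e\in F$, and let $U\subseteq V\sm(V_0\cup X)$ have size at least $(1-\eta)n$. Write any $w\in\R^U$ as $w_1+z|_U$, where $z\in Z$ and $w_1$ is orthogonal to the restriction of $Z$ to $U$. Extended by zero, $w_1$ lies in the span of the edges of $F$. By~(Q2) and~(L1), each vertex of $U$ lies in at most $3k^2\eta n^{k-1}$ edges of $F$ which are not good edges in $U$. So if $w_1(U)\geq0$, then~\eqref{eq:space} gives
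\begin{equation}\label{eq:good}
\sum_{e\subseteq U\text{ good}}w(e)^+\geq\tfrac12\gamma n^{k-1}\|w_1\|_1 .
\end{equation}

For~(a), let $\varphi\colon G\to\R$ be a homomorphism and $U=V\sm(V_0\cup X)$. Applying~\eqref{eq:good} to $w=\pm\varphi\circ\lambda$ shows that $w_1=0$. So $\varphi\circ\lambda$ agrees on $U$ with some $z\in Z$, and by~(L3) they agree on $V_0\sm X$ too. Hence $\varphi(\lambda(e))=0$ for all $e\in F$ and all $\varphi$, which proves~(a).

For~(b), each $z\in Z$ is constant on each set $V_i\sm X$ with $i\geq1$, by~(L2), and it vanishes on robust vectors. So $\lambda(U)=0$ implies $z(U)=0$, and thus $w(U)=w_1(U)$. By~\eqref{eq:good} we obtain $w(U)\leq(2n^{1-k}/\gamma)\sum_e w(e)^+$ for every $w\in\R^U$, where the sum is over good edges in $U$. By the separating hyperplane theorem this is equivalent to~(b).
\end{proof}

A \emph{skeleton} is a cyclic sequence of disjoint paths, with boundedly many vertices in total, such that
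\begin{enumerate}[label=(S\arabic*),noitemsep]
\item each gap between consecutive paths is assigned some $i\in I$ for which the edges on both sides of the gap lie in $Q_i$, and each $i\in I$ is assigned to some gap, and
\item the paths cover $X$, and the set of uncovered vertices has label~$0$.
\end{enumerate}

\begin{lemma}\label{lem:skel}
$H$ contains a skeleton.
\end{lemma}

\begin{lemma}\label{lem:complete}
If $H$ contains a skeleton, then it has a Hamilton $\ell$-cycle.
\end{lemma}

Together these lemmas contradict the choice of our sequence, and so prove Theorem~\ref{thm:main}.

\section{From a closed walk to a skeleton}\label{sec:skel}

Let $D$ be the digraph on $I$ with an arc from $i$ to $j$ labelled $g$ for each kind $(i,j,g)$ of bridge in $H-X$. The label of a walk in $D$ is the sum of the labels of its arcs.

The label of a closed walk in $D$ has finite order. Indeed, joining the corresponding bridges by connectors gives a closed walk in $F$ with the same label. Multiplying this label by $t$ gives the sum of the labels of the edges of that walk, so Lemma~\ref{lem:frac}(a) applies.

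Write $(i,g)\preceq(j,g')$ if $D$ has a walk, possibly empty, from $i$ to $j$ with label $g'-g$. This is a preorder on $I\times G$. Let $\Pi$ be the associated partially ordered set, and write $[i,g]$ for the class of $(i,g)$. The group $G$ acts on $\Pi$ by translation and preserves the order. For $x\in\Pi$ and $g\in G$,
\begin{equation}\label{eq:torsion}
x\preceq x+g\quad\text{implies}\quad x=x+g,
\end{equation}
because $g$ is then the label of a closed walk in $D$, so the chain $x\preceq x+g\preceq x+2g\preceq\cdots$ returns to $x$.

\begin{lemma}\label{lem:potential}
For every constant $C$ there is a map $\Phi$ from the states of $F$ to $\Pi$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\Phi(B_1,\dots,B_{t-1})=\Phi(B_2,\dots,B_t)+\lambda(B_t)$ for every edge $(B_1,\dots,B_t)$ of $F$.
\item For every state $\sigma$ of $F$ there are $i,j\in I$ with $[i,-\lambda(\sigma)]=\Phi(\sigma)=[j,0]$, and disjoint good edges $a\in Q_i$ and $b\in Q_j$ such that $a\sigma$ and $\sigma b$ are paths. These edges can be chosen to avoid $X$ and any given set of $C$ vertices.
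\end{enumerate}
\end{lemma}

\begin{proof}
We first define \emph{fans}. For $e\in F$ and $J\subseteq\Z_t$, a \emph{$J$-fan} on $e$ consists of $e$ and, for each $p\in J$, a \emph{child} of $e$ together with a $(J\sm\{p\})$-fan on that child. Here the child is an edge of $F$ obtained from $e$ by replacing its $p$th block with a \emph{new} block. The edges at which the index set has become empty are the \emph{leaves}.

Let $\sigma$ be a state of $F$. Choose a new block $B'$ with $e_\sigma:=(\sigma,B')\in F$, and then a $\{1,\dots,t-1\}$-fan on $e_\sigma$. Choose each new block uniformly at random from its at least $\gamma n^s/2$ possibilities. A leaf consists of $t$ new blocks, so it equals any given edge with probability at most $(2/\gamma)^tn^{-k}$. Hence with probability at least $1/2$ every rotation of every leaf is good.

It follows that a positive proportion of all sequences of blocks, bounded below independently of $\sigma$, give such a fan. By the pigeonhole principle we may also fix the label of each new block, and an index $c(a)\in I$ with $a\in Q_{c(a)}$ for each rotated leaf $a$. Lemma~\ref{lem:box} now gives a fan in which each new block has $C+4k$ disjoint \emph{substitutes}, such that replacing the new blocks by any of their substitutes gives another such fan with the same labels and indices. Fix this fan and its substitutes for each $\sigma$.

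For any edge of $F$, the fans of its $t$ states, suitably rotated, form a $\Z_t$-fan on that edge. Let $e=(B_1,\dots,B_t)$ be any member of such a fan, with index set $J$, and let $p\in\Z_t$. Descend from $e$ to a leaf by replacing the blocks indexed by $J$ in the order in which they occur in $p,p+1,\dots,p-1$. Let $e_p^+$ be this leaf, rotated to begin at position $p$. Define $e_p^-$ in the same way, but using the order $p-1,p-2,\dots,p$. Then
\[e_p^-\,(B_p,\dots,B_{p-1})\,e_p^+\]
is a walk of $3t$ blocks, each of whose edges is a rotation of a member of the fan. The blocks which are not new are disjoint and occur only once. So replacing the occurrences of new blocks by disjoint substitutes turns this walk into a bridge in $H-X$ with label $\lambda(e)$. Setting
\[f_p(e):=[c(e_p^+),0]\qquad\text{and}\qquad b_p(e):=[c(e_p^-),-\lambda(e)],\]
we conclude that $b_p(e)\preceq f_p(e)$. We prove by induction on $|J|$ that
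\begin{equation}\label{eq:fan}
b_p(e)=f_p(e)=f_{p+1}(e)+\lambda(B_p)\qquad\text{for all }p\in\Z_t .
\end{equation}

Suppose that $e$ is a leaf. Then $\lambda(e)=0$ and $b_p(e)=f_p(e)$. After substitution, the walk $B_p,\dots,B_{p-1},B_p$ is a bridge with label $\lambda(B_p)$, so
\begin{equation}\label{eq:step}
f_p(e)\preceq f_{p+1}(e)+\lambda(B_p).
\end{equation}
These $t$ inequalities form a chain from $f_p(e)$ to itself, so they are all equalities.

Now let $J\neq\emptyset$. If $p\notin J$, then $e_p^+$ and $e_{p+1}^+$ are rotations of one leaf whose $p$th block is $B_p$, and the same is true of $e_p^-$ and $e_{p+1}^-$. So the case of leaves gives
\begin{equation}\label{eq:off}
f_p(e)=f_{p+1}(e)+\lambda(B_p)\qquad\text{and}\qquad b_p(e)=b_{p+1}(e)+\lambda(B_p).
\end{equation}
If $p\in J$, let $e'$ be the child in which $B_p$ is replaced by $B'$. Then $e_p^+=(e')_p^+$ and $e_{p+1}^-=(e')_{p+1}^-$. Using the induction hypothesis for $e'$, we obtain
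\begin{equation}\label{eq:on}
f_p(e)=f_p(e')=b_{p+1}(e')+\lambda(B')=b_{p+1}(e)+\lambda(B_p)\preceq f_{p+1}(e)+\lambda(B_p).
\end{equation}
Thus~\eqref{eq:step} holds for every $p$. These inequalities form a chain from $f_p(e)$ to $f_p(e)+\lambda(e)$, so by~\eqref{eq:torsion} they are all equalities. Now~\eqref{eq:on} shows that $b_{p+1}(e)=f_{p+1}(e)$ for $p\in J$, and~\eqref{eq:off} extends this to all $p$. This proves~\eqref{eq:fan}.

Finally, set $\Phi(\sigma):=f_t(e_\sigma)$. If $e=(B_1,\dots,B_t)$ is at the top of its $\Z_t$-fan, then the first equality in~\eqref{eq:on} gives $f_t(e)=\Phi(B_1,\dots,B_{t-1})$ and $f_1(e)=\Phi(B_2,\dots,B_t)$. So~(i) is~\eqref{eq:fan} with $p=t$. For~(ii), take $a$ and $b$ to be suitable substituted copies of $(e_\sigma)^-_1$ and $(e_\sigma)^+_t$. Then $\Phi(\sigma)=[c(b),0]$ by definition. With $e_\sigma=(\sigma,B')$, equation~\eqref{eq:fan} gives $\Phi(\sigma)=b_1(e_\sigma)+\lambda(B')=[c(a),-\lambda(\sigma)]$.
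\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skel}]
Take $\Phi$ from Lemma~\ref{lem:potential} with $C=5k|X|$. By~(i), the values of $\Phi$ on one component of $F$ are translates of each other, so they determine a strong component of $D$. This strong component contains every $i$ whose cluster belongs to that component of $F$. Indeed, by~(ii) a good edge of $Q_i$ avoiding $X$ extends both to a bridge ending in the strong component and to a bridge beginning in it.

Let $R_1,\dots,R_r$ be the runs of $W$ in cyclic order, and let $\sigma_u$ and $\sigma_u'$ be the first and last states of $R_u$. Using~(ii), extend the runs to disjoint paths $a_uR_ub_u$, where $a_u\in Q_{i_u}$ and $b_u\in Q_{j_u}$ are good edges, $\Phi(\sigma_u)=[i_u,-\lambda(\sigma_u)]$ and $\Phi(\sigma'_u)=[j_u,0]$. Let $g_u$ be the sum of the labels of the blocks of $W$ strictly between $R_u$ and $R_{u+1}$. Applying~(i) along $W$ gives
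\[[j_u,0]=\Phi(\sigma'_u)=\Phi(\sigma_{u+1})+g_u+\lambda(\sigma_{u+1})=[i_{u+1},g_u].\]

So $D$ has a walk from $j_u$ to $i_{u+1}$ with label $g_u$ within one strong component. We can make this walk visit the whole strong component by adding a closed walk, repeated until its label is~$0$. The possible labels of walks from $j_u$ to $i_{u+1}$ lie in one coset of the finite torsion subgroup of $G$. Since $D$ and $G$ are constant along our sequence, we may therefore choose these walks to have bounded length.

By~(L4) we can replace their arcs by disjoint bridges of the corresponding kinds which avoid the paths $a_uR_ub_u$. The resulting sequence of paths satisfies~(S1) and covers $X$. Its total label is $\sum_u(\lambda(R_u)+g_u)$, which is the sum of the labels of all blocks of $W$. By the choice of $W$, the set $Y$ of uncovered vertices therefore has $\lambda(Y)\in n!\,G$. But $\lambda(Y)$ is a sum of at most $n$ elements of a fixed finite subset of the finitely generated group $G$. So $\lambda(Y)=0$ for large $n$, proving~(S2).
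\end{proof}

\section{From a skeleton to a Hamilton cycle}\label{sec:abs}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
An \emph{absorber} for a $k$-set $S$ is a tuple $A$ of vertices outside $S$ such that both $A$ and $A\cup S$ have perfect matchings of good edges. We claim that each $S=\{v_1,\dots,v_k\}\subseteq V\sm V_0$ with a robust index vector has $\Omega(n^j)$ absorbers of some bounded length $j$.

To see this, choose a good edge with vertices $u_1,\dots,u_k$, where $u_i$ is in the same part as $v_i$. For each $i$ use~(L2) to choose a walk $v_i=x_0\sim x_1\sim\dots\sim x_r=u_i$. Then use~(L1) to choose sets $S_1,\dots,S_r$ such that $S_a\cup\{x_{a-1}\}$ and $S_a\cup\{x_a\}$ both have good orderings. Almost all choices involve no unintended repetition of vertices. The edges $S_a\cup\{x_a\}$ then match a set $A$, and the edges $S_a\cup\{x_{a-1}\}$ together with $\{u_1,\dots,u_k\}$ match $A\cup S$. This proves the claim.

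Choose $1/M\ll\rho\ll\theta'$, where $\theta'$ is small in terms of $\xi$ and all implicit constants so far. In the following steps each new object avoids the skeleton and all earlier objects.

\begin{enumerate}[label=(\Roman*)]
\item By Lemma~\ref{lem:select}, reserve at most $\theta'n$ disjoint tuples which include $\theta'^2n$ absorbers for each set $S$ as above, $\theta'^2n$ good edges with each robust index vector, and $\theta'^2n$ connectors for each pair of edges in each $Q_i$ with $i\in I$. Every reserved tuple has a perfect matching of good edges.

\item A \emph{slot} is a path $ab$, where $a$ and $b$ are good twins in the same $Q_i$ with $i\in I$. It \emph{accepts} an edge $e$ if $e$ is a twin of both $a$ and $b$, in which case $aeb$ is also a path. By~(Q1) and~(L1), each $e\in T$ has at least $\beta n^k/2$ good twins in its cluster. So by Lemmas~\ref{lem:box} and~\ref{lem:select} we may choose at most $\theta n$ disjoint slots, at least $\theta^2n$ of which accept any given $e\in T$. Greedily join the slots in each cluster into one path by further connectors.

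\item Use~(L3) to cover the remaining vertices of $V_0$ greedily by at most $2\xi n$ disjoint edges of $T$ with label~$0$.

\item The set $U$ of unused vertices avoids $V_0\cup X$, has size at least $(1-\eta)n$ and has label~$0$. Colour each good edge by some $i\in I$ whose cluster contains it. By Lemmas~\ref{lem:frac}(b) and~\ref{lem:tile}, we can cover all of $U$, except for a set $U'$ of size at most $\rho n$, by disjoint monochromatic $M$-boxes of good edges. Each box is spanned by a path $e_1\dots e_M$ of good edges from one cluster. In particular $\lambda(U')=0$.
\end{enumerate}

Place each path from~(II) and~(IV) in a gap of the skeleton which is assigned to its cluster. Join consecutive paths by reserved connectors, of which at most $\rho n$ are needed. This gives an $\ell$-cycle covering everything except $U'$, the edges from~(III) and the unused reserved tuples.

Since $\lambda(U')=0$, the index vector of $U'$ is an integer combination of robust vectors, and we may choose the coefficients to be $O(\rho n)$. For each negative coefficient $-x$, add to $U'$ the vertices of $x$ reserved edges with the corresponding index vector. The enlarged set splits into $O(\rho n)$ sets of size $k$ with robust index vectors, and we give each of these its own unused absorber. So the vertices outside the cycle are perfectly matched by at most $3\xi n<\theta^2n$ edges of $T$. Inserting each of these edges into its own slot gives a Hamilton $\ell$-cycle.
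\end{proof}

\section{Degree conditions which exclude space barriers}\label{sec:space}

In this section we prove Lemma~\ref{lem:deg}. We use the sharp form of Feige's inequality, proved by Fu, Han, Wang, Yan, Zhang and Zhou~\cite{FHW} and by Nie and Wei~\cite{NW}. The form below, with a short proof, is~\cite[Theorem~2]{MS}. Its relevance to fractional matchings was observed in~\cite{AFHRRS}.

\begin{thm}\label{thm:feige}
If $Y_1,\dots,Y_r$ are independent non-negative random variables with means at most $1$, and $x\geq r+1$, then $\Prob(Y_1+\dots+Y_r<x)\geq(1-1/x)^r$.
\end{thm}

For each part of the lemma we suppose that there are counterexamples with $\gamma'\to0$ and $n\to\infty$, and pass to their ultraproduct. We write $V$ for its vertex set and $\mu$ for the Loeb probability measure on each $V^j$. Fubini's theorem holds for these measures (see~\cite{ElSz}). Limits are taken along the ultrafilter.

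\begin{lemma}\label{lem:limit}
Suppose that $F_n$ is not strongly $\gamma'$-spacious, where $\gamma'\to0$, but every vertex lies in at least $cn^{k-1}$ edges of $F_n$ for a fixed $c>0$. Then there is an integrable $w\colon V\to\R$ with $\E w\geq0$ and essential supremum $1$, such that $w(e)\leq0$ for almost every edge $e$ of the ultraproduct of the sets $F_n$.
\end{lemma}

\begin{proof}
Let $w_n$ violate~\eqref{eq:space}, with $\E|w_n|=1$ and $\E w_n\geq0$, and put $K:=2k^2/c$. At most $n/K$ vertices have weight below $-K$. So each vertex of weight at least $2kK$ lies in at least $cn^{k-1}/2$ edges of $F_n$ which avoid them. The weight of such an edge is at least half the total weight of its vertices of weight at least $2kK$. Since $\sum_{e\in F_n}w_n(e)^+=o(n^k)$, the vertices of weight at least $2kK$ have total weight $o(n)$.

Hence the limit $w$ of the functions $w_n$ is essentially bounded above, and $\E w^+=\lim\E w_n^+\geq1/2$. Also $\E(-w)^+\leq1/2$ by Fatou's lemma. Now rescale $w$.
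\end{proof}

For such a function $w$, applying Theorem~\ref{thm:feige} to $1-w$ gives
\begin{equation}\label{eq:feige}
\mu\{y\in V^r: w(y)>r-x\}\geq(1-1/x)^r\qquad\text{for }x\geq r+1 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:deg}(a) and (b)]
Let $r=k-d$. For~(a), take $w$ from Lemma~\ref{lem:limit}. By~\eqref{eq:feige} with $x=k$, there is $\tau>0$ such that the $r$-tuples of weight more than $-d(1-\tau)$ have measure at least $(1-1/k)^r-\gamma/2$. So any $d$ vertices of weight more than $1-\tau$ are extended to an edge of positive weight by a set of $r$-tuples of measure at least $\gamma/2$. This contradicts the choice of $w$.

For~(b), a walk can be continued by a block whose first $s-r\geq1$ vertices are chosen freely. Hence every vertex lies in $\Omega(n^{k-1})$ edges of each component, and Lemma~\ref{lem:limit} applies. The argument above with $x=s$ shows that every walk can be continued by a set of blocks of positive weight which has positive measure. Doing this $t$ times gives the same contradiction.
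\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deg}(c)]
For an $\ell$-tuple $S$ of distinct vertices let $N(S)\subseteq V^s$ be the set of blocks which complete it to an edge, so that $\mu(N(S))\geq1/2$. Call $\Sc\subseteq V^\ell$ \emph{closed} if almost every edge has either all or none of its states in $\Sc$. By continuing a typical state for $t-1$ steps, we see that a closed set of positive measure has measure at least $2^{1-t}$. Likewise the states of any component form a closed set of measure at least $2^{1-t}$.

\begin{claim}\label{clm:parity}
If $\Sc$ is closed, then almost every $S\in\Sc$ satisfies one of the following.
\begin{enumerate}[label=(\Alph*),noitemsep]
\item Each entry of $S$ can be replaced by almost any vertex without leaving $\Sc$.
\item For some $A\subseteq V$ with $\mu(A)=1/2$, the set $N(S)$ agrees almost everywhere with the set of blocks which meet $A$ with a given parity.
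\end{enumerate}
In either case, each entry of $S$ has a set of replacements within $\Sc$ of measure at least $1/2$.
\end{claim}

\begin{proof}
Fix a position. Write $Ru$ for the result of inserting $u$ into an $(\ell-1)$-tuple $R$ at that position, and let $A:=\{u:Ru\in\Sc\}$. For almost every $Ru\in\Sc$ we have $\mu(A)>0$. If $B\in N(Ru)\cap N(Rv)$, then the two resulting edges share a state. So for almost every $R$, and almost all $u\in A$ and $v\notin A$, the set $N(Ru)\cap N(Rv)$ is null.

Suppose that $0<\mu(A)<1$. Then these two sets are complementary and have measure $1/2$. Consider the function of $(x_0,\dots,x_s)$ which adds, modulo $2$, the number of $x_i$ in $A$ to the indicator that $R\cup\{x_0,\dots,x_s\}$ is an edge. Almost everywhere it does not depend on $x_0$. As it is symmetric, it is constant almost everywhere. So $N(Ru)$ is a parity class for almost every $u$. Its measure is $\frac12\pm\frac12(1-2\mu(A))^s$, which forces $\mu(A)=1/2$.
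\end{proof}

Let $C$ be a component and $v$ a vertex. By the claim, for a set of tuples $R$ of positive measure, the vertices $u$ for which $Ru$ is a state of $C$ have measure at least $1/2$. The blocks in $N(Rv)$ which contain such a vertex $u$ have measure at least $1/2-2^{-s}\geq1/4$. Exchanging $u$ and $v$ gives an edge of $C$ containing $v$. As $v$ was arbitrary, $C$ satisfies the degree assumption of Lemma~\ref{lem:limit}.

Now let $C$ be any component in our counterexample, which is a union of components. Then $C$ is not strongly $\gamma'$-spacious, so Lemma~\ref{lem:limit} gives a function $w$ for $C$.

\begin{claim}\label{clm:split}
We have $s=2$, and there is a partition $V=A\cup B$ into sets of measure $1/2$ such that, up to a null set, the states of $C$ are exactly the \emph{split} states, that is, those in which each block meets both $A$ and $B$.
\end{claim}

\begin{proof}
Let $\Sc$ be any closed set of states of $C$ with positive measure, and let $a$ be the essential supremum of $w$ on $\Sc$. For small $\tau>0$ choose $S\in\Sc$ with $w(S)>a-\tau$. By Fubini's theorem, we may assume that $S$ satisfies Claim~\ref{clm:parity}, that almost all edges extending $S$ have weight at most $0$ and have only states of weight at most $a$, and that almost all members of $\Sc$ obtained by replacing one entry of $S$ have weight at most $a$.

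In case~(A), each vertex of $S$ has weight more than $1-\tau$. So almost all blocks in $N(S)$ have weight at most $-\ell(1-\tau)$. For small $\tau$ this is impossible, since by~\eqref{eq:feige} the blocks of weight more than $-\ell$ have measure at least $(1-\frac1{2s})^s\geq9/16$.

So we are in case~(B). Let $b$ be the essential supremum of $w$ on $N(S)$. Then $w(S)+b\leq0$, and by the choice of $a$ every block of $S$ has weight more than $b-\tau$. Hence $b<\tau$.

We may assume that the essential supremum of $w$ on $A$ is $1$. Let $b'$ be its essential supremum on $B:=V\sm A$, so that $b'\geq-1$ because $\E w\geq0$. The parity class $N(S)$ includes either the blocks with $s$ vertices in $A$ or those with $s-1$. So $b\geq s$ or $b\geq s-1+b'$, respectively. It follows that $s=2$, that $N(S)$ consists of the blocks meeting both $A$ and $B$, and that $b'<\tau-1$. As $\E w\geq0$, the $L^1$-distance between $w$ and $\mathbf1_A-\mathbf1_B$ is at most $\tau$.

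Letting $\tau\to0$, we see that $w=\mathbf1_A-\mathbf1_B$ almost everywhere for a fixed partition into halves. So $\Sc_0:=\{S\in\Sc:w(S)=a\}$ has positive measure, and the argument above applies with every $\tau$ to almost every $S\in\Sc_0$. It shows that $b=0$, that $a=0$, that $S$ is split and that almost every block in $N(S)$ is split. Thus $\Sc_0$ is closed, so $\mu(\Sc_0)\geq2^{1-t}$, and $\Sc_0$ agrees almost everywhere with the set of all split states.

Apply this with $\Sc$ equal to the set of all states of $C$. Then $\Sc\sm\Sc_0$ is closed and contains almost no split states, so it is null.
\end{proof}

We next show that this structure has no exceptions. Let $\Gamma$ be the graph of all pairs which occur as blocks in $C$. If $xy\in\Gamma$, then by replacing the other blocks of an edge one at a time we see that the states $\sigma$ with $(xy,\sigma)\in C$ have measure at least $2^{1-t}$. So by Claim~\ref{clm:split},
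\begin{equation}\label{eq:all}
xy\in\Gamma\quad\text{implies that }(xy,\sigma)\in C\text{ for almost every split state }\sigma .
\end{equation}

Suppose that $xy\in\Gamma$ and that the $\Gamma$-neighbours of $x$ in $B$ have positive measure. By~\eqref{eq:all}, for almost every $u\in A$ we can choose a neighbour $v\in B$ of $x$ and split blocks $B_3,\dots,B_t$ such that $(xy,uv,B_3,\dots,B_t)$ is an edge and $(xv,B_3,\dots,B_t)$ is a state of $C$. The block $yu$ completes this state to an edge. So $y$ is adjacent in $\Gamma$ to almost every vertex of $A$. The same holds with $A$ and $B$ interchanged.

Every vertex has a $\Gamma$-neighbourhood of positive measure, by the degree bound for $C$. No vertex has neighbourhoods of positive measure in both $A$ and $B$. Otherwise $\Gamma[A]$ would have positive measure by the previous paragraph, contrary to~\eqref{eq:all} and Claim~\ref{clm:split}. So after moving a null set of vertices between $A$ and $B$, the graph $\Gamma$ is bipartite with classes $A$ and $B$, and each vertex is adjacent to almost all vertices of the other class.

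By~\eqref{eq:all}, the finite components $C_n$ therefore have the following form. There is a partition into sets $A_n$ and $B_n$ of size $n/2+o(n)$ such that every block of $C_n$ is split, and each vertex lies in only $o(n^{k-1})$ sequences of $t$ split blocks which are not in $C_n$. Any two components of this form share a state, because the pairs split by two given bisections have positive density. So our counterexample consists of $C_n$ alone.

Finally, let $w_n$ be in the span of the edges of $C_n$ and have non-negative sum. Then $w_n(A_n)=w_n(B_n)\geq0$. For a random sequence $e$ of $t$ split blocks, Jensen's inequality shows that $\E\,w_n(e)^+$ is at least the average of $w_n^+$ over $A_n$, and likewise over $B_n$. So the sum of $w_n(e)^+$ over all such sequences is $\Omega(n^{k-1})\|w_n\|_1$, and the sequences outside $C_n$ contribute $o(n^{k-1})\|w_n\|_1$. Thus $C_n$ is $\gamma'$-spacious, a contradiction.
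\end{proof}

\section{Hardness results}\label{sec:hard}

Edges are unordered in this section. We begin with the padding construction of~\cite{DHK,KRS}, which happens to produce highly connected instances.

\begin{prop}\label{prop:hard}
For $k\geq3$, $\gamma>0$ and any $L$, it is NP-hard to decide whether an $L$-connected $k$-graph with $\delta(H)\geq n/k-\gamma n$ has a tight Hamilton cycle.
\end{prop}

\begin{proof}
It is NP-hard to decide whether a $k$-graph $J$ of order $m\geq k$ has a tight Hamilton path~\cite{GM}. Add disjoint sets $A$ and $B$ of sizes $a$ and $(k-1)(a-1)$, where $a=\lceil m/\gamma\rceil+L+k$, and add all $k$-sets which meet $A$ as edges. The resulting $k$-graph $H$ is $L$-connected and has $\delta(H)\geq a\geq n/k-\gamma n$.

The set $A$ cuts a tight Hamilton cycle of $H$ into $a$ possibly empty intervals, with $m+(k-1)(a-1)$ vertices in total. Each interval with at least $k$ vertices is a tight path in $J$. By counting, there is exactly one such interval, and it spans $J$. Conversely, a tight Hamilton path of $J$ extends to a tight Hamilton cycle of $H$ in this way.
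\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
It is NP-hard to decide whether a graph $\Gamma$ of maximum degree $3$ is Hamiltonian~\cite{GJS}. For each vertex $u$ of $\Gamma$ take a separate path $P_u$ of $2t$ blocks. For each ordered pair $(u,v)$ of adjacent vertices add the $t-1$ edges which make $P_uP_v$ a path. This gives a $k$-graph $J$ of bounded degree whose order $n$ is divisible by $k$.

A Hamilton cycle of $\Gamma$ gives a Hamilton $\ell$-cycle of $J$. Conversely, in a Hamilton $\ell$-cycle each vertex lies in $t$ edges and each $\ell$-set lies in at most two. The vertices of the two middle blocks of $P_u$ lie in only $t$ edges of $J$, so the cycle uses every edge of every $P_u$. After the last edge of $P_u$, it must follow the $t-1$ edges added for a single pair $(u,v)$ and then enter $P_v$. So $\Gamma$ is Hamiltonian.

Let $A\subseteq V(J)$ have odd size $n/2+O(1)$, and let $H_0$ consist of the $k$-sets meeting $A$ in an even number of vertices. Then $\delta_d(H_0)=(\frac12-o(1))\binom n{k-d}$. Also $H_0$ has no perfect matching, and so no Hamilton $\ell$-cycle. Let $H$ consist of $J$ and those edges of $H_0$ which share fewer than $\ell$ vertices with every edge of $J$. An $\ell$-cycle cannot use edges of both types, so $H$ has a Hamilton $\ell$-cycle if and only if $J$ does.

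It remains to count the discarded edges which contain a given $d$-set $S$. The $O(1)$ edges of $J$ meeting $S$ each account for $O(n^{k-d-1})$ of them, as $\ell>d$. The $O(n)$ other edges of $J$ each account for $O(n^{k-d-2})$, as $\ell\geq2$. Hence $\delta_d(H)=(\frac12-o(1))\binom n{k-d}$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our proof of Theorem~\ref{thm:main} is by compactness and gives no explicit value of $L$. Moreover, our algorithm decides whether a Hamilton cycle exists but, unlike that of~\cite{GM}, does not construct one. It would be interesting to find the least $L$ for which Theorem~\ref{thm:tight}(i) holds, and to know whether the term $\gamma n$ can be removed from it.

We have also not determined the exact threshold for tractability when $s\geq2$ divides $k$. For relative codegree it is at least $1/k$ by~\cite{KRS}, and at most $\min\{1/s,1/2-\eps\}$ by Theorem~\ref{thm:alg}. By Theorem~\ref{thm:main}, any hardness between these bounds must come from a union of components which is close to a space barrier, although by Lemma~\ref{lem:deg}(a) the $k$-graph as a whole is not.

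\end{document}
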